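\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Pon}{\mathfrak{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\bp}{\overline{p}}

\begin{document}

\title[Suspensions of $6$-manifolds]{The homotopy classification of once-suspended simply connected $6$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P15, 55P40, 57R19; Secondary 55Q15, 57R65}
\keywords{$6$-manifolds, suspension, homotopy decomposition, Chang complexes, Pontryagin square}

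\begin{abstract}
We determine the integral homotopy type of the single suspension of every closed simply connected $6$-manifold, with no restriction on its torsion. We give a normal form and a complete set of invariants, and we determine which values of the invariants occur. Two suspensions always yield the stable classification, while one suspension in general does not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed simply connected $6$-manifolds were classified by Wall \cite{Wa} and Jupp \cite{Ju} when the homology is torsion free, and by Zhubr \cite{Zh} in general. One of their invariants is an essentially arbitrary cubic form, so these theorems do not produce a list. Suspension kills cup products, and one may hope for an actual list of the suspensions.

After the work of So and Theriault \cite{ST} on $4$-manifolds, Huang \cite{Hu} decomposed the double suspension of a simply connected $6$-manifold $M$ without $2$- or $3$-torsion. One summand of his decomposition, which has up to five cells, is left undetermined. Cutler and So \cite{CS} determined $\Sigma M$ after localization away from $2$. Li and Zhu \cite{LZ2} allowed $2$-torsion and listed the possible homotopy types of $\Sigma^3M$, assuming that the Adem secondary operation detecting $2\nu$ vanishes on $H^2(M;\Z/2)$. They left open which members of their list occur.

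In this paper we classify $\Sigma M$ itself, integrally and without further hypotheses. Let $M$ be a closed simply connected oriented $6$-manifold, smooth or topological. Then
\begin{equation}\label{homology}
H:=H_2(M)\cong\Z^d\oplus T,\qquad H_3(M)\cong\Z^{b_3}\oplus T,\qquad H_4(M)\cong\Z^d,
\end{equation}
with $T$ finite. Let $T'$ be the odd order part of $T$. Products of degree $6$ are always evaluated on $[M]$. We read $\Z/p^\infty$ as $\Z$, and $\infty\pm1$ as $\infty$.

Let $P^n(G)$ be the Moore space with reduced homology $G$ in degree $n-1$. Put $P_r=P^4(\Z/2^r)$ for $0\le r<\infty$, and $P_\infty=S^3$. For $0\le r\le\infty$ and $0\le s<\infty$ set
\[
C_{r,s}=(P_r\vee S^4)\cup_{\iota\eta+2^sj}e^5,\qquad C_{r,\infty}=P_r\cup_{\iota\eta}e^5,
\]
where $\iota=\iota_{r,s}$ is the inclusion of $S^3$ and $j$ is that of $S^4$. Thus $C_{r,0}\simeq P_r$, $C_{0,s}=P^5(\Z/2^s)$ for finite $s$, $C_{0,\infty}=S^5$ and $C_{\infty,\infty}=\Sigma\CP^2$. For $r,s\geq1$ these are the Chang complexes. For $t\ge1$ fix $\teta_t\in\pi_6(C_{0,t})$ projecting to $\eta\in\pi_6(S^5)$. As usual, $\pi_6(S^3)=\Z/4\{\nu'\}\oplus\Z/3\{\alpha_1\}$ and $2\nu'=\eta^3$.

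For $1\le r\le\infty$ let $V_r$ be the image of $H^2(M;\Z/2^r)$ in $V=H^2(M;\Z/2)$. Let $B(x,y)=x^2y$, a bilinear form on $V$, and let $w=w_2(M)$. We define five invariants.

\begin{enumerate}
\item The integers $c(r,s)$, for $(r,s)\ne(0,0)$, are determined by
\[
\sum_{r'\ge r,\ s'\ge s}c(r',s')=\operatorname{rank}\,(B|V_r\times V_s),\qquad \sum_{s'\ge0}c(r,s')=\sum_{s'\ge0}c(s',r)=h_r,
\]
for $r,s\geq 1$, where $h_r$ is the number of summands $\Z/2^r$ in $H$.

\item If $w=0$, put $t=0$. Otherwise $t$ is the largest index with $w\in V_t$.

\item For $x\in V$ put
\[
\lambda(x)=x^3\quad(t=0),\qquad\qquad \lambda(x)=x^3+\tfrac12\,\hw\,\Pon(x)\quad(t\ge2).
\]
Here $\hw\in H^2(M;\Z/2^t)$ lifts $w$, the class $\Pon(x)\in H^4(M;\Z/4)$ is the Pontryagin square, and $\frac12$ identifies $2\Z/4$ with $\Z/2$. Call a pair $(r,s)$ with $r\ge1$, $s\ge0$ \emph{allowed} if $t=0$ or $s+1<t$. Write $(r,s)\succeq(r',s')$ if $r\ge r'$ and $s\le s'$. Set
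\[
V_{r,s}=\{x\in V_r: B(x,V_{s+1})=0\}\quad(s<\infty),\qquad V_{r,\infty}=V_r.
\]
Then $S$ is the set of maximal elements among the allowed pairs $(r,s)$ with $\lambda|V_{r,s}\ne0$. It is empty if $t=1$.

\item Suppose $M$ is smooth and spin. Surgery on $3$-spheres turns $M$ into a manifold $N$ without $2$-torsion, with an epimorphism $H_2(N)\to H$ (Section \ref{sec:spin}). Let $\bp(M)\in H$ be the image of the Poincar\'e dual of $p_1(N)/4$. If $T=T'$, then $N=M$. For $2\le\kappa\le\infty$ let $U_\kappa$ consist of the $x\in H^2(M;\Z/4)=\Hom(H,\Z/4)$ that lift to $\Z/2^\kappa$ and satisfy $x^2\equiv0\bmod2$. Then $k$ is the largest $\kappa$ such that $x(\bp(M))\ne0$ for some $x\in U_\kappa$. Put $k=1$ if there is no such $\kappa$, or if $M$ is not spin. For a topological manifold, use a homotopy equivalent smooth one (Lemma \ref{smooth}).

\item Finally, $\ell\le\infty$ is the largest index such that $x^3\not\equiv0\bmod 3$ for some $x\in H^2(M;\Z/3^\ell)$. Put $\ell=0$ if there is none.
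\end{enumerate}

\begin{theorem}\label{main}
Let $M$ be a closed simply connected $6$-manifold. Then
\[
\Sigma M\simeq\Big(\bigvee_{r,s}\ \bigvee_{c(r,s)}C_{r,s}\ \vee\ \bigvee_{b_3}S^4\ \vee\ P^4(T')\vee P^5(T')\Big)\cup_\alpha e^7,
\]
where
\[
\alpha=\teta_t+\sum_{(r,s)\in S}\iota_{r,s}\nu'+\varepsilon\,\iota_{k,0}\eta^3+\iota\alpha_1 .
\]
Each term maps into a single wedge summand, and
\begin{itemize}
\item the term $\teta_t$ is omitted if $t=0$;
\item $\varepsilon=1$ if $k\ge2$ and $k>r+1$ for all $(r,s)\in S$, and $\varepsilon=0$ otherwise;
\item the term $\iota\alpha_1$ is omitted if $\ell=0$, maps into a summand $P^4(\Z/3^\ell)$ if $0<\ell<\infty$, and maps into any prescribed summand of the form $C_{\infty,s}$ if $\ell=\infty$.
\end{itemize}
Two such manifolds have homotopy equivalent suspensions if and only if they have isomorphic $H$ and the same $b_3$, $c$, $t$, $S$, $k$ and $\ell$.
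\end{theorem}

The terms $\iota\nu'$ are those missing from the list in \cite{LZ2}. Without $2$-torsion there is at most one of them. The following corollary thus identifies the undetermined summand of \cite[Theorem 1.1]{Hu}, one suspension earlier.

\begin{corollary}\label{no2}
Let $M$ be smooth and without $2$-torsion, and let $c$ be the rank of $B$. Then
\[
\Sigma M\simeq\Big(\bigvee_c\Sigma\CP^2\vee\bigvee_{d-c}(S^3\vee S^5)\vee\bigvee_{b_3}S^4\vee P^4(T)\vee P^5(T)\Big)\cup_{\beta+\iota\alpha_1}e^7,
\]
with $\iota\alpha_1$ as in Theorem \ref{main}, and with $\beta$ as follows. Here $x$ ranges over $H^2(M;\Z)$.
\begin{itemize}
\item If $M$ is spin and some $x^3$ is odd, then $\beta$ is $\iota\nu'$ on $\Sigma\CP^2$.
\item If $M$ is spin and every $x^3$ is even, then $\beta$ is $\eta^3$ on $S^3$ when some $x$ has $x^2\equiv0\bmod2$ and $p_1x\equiv8\bmod16$. Otherwise $\beta=0$.
\item If $M$ is not spin, then $\beta$ is $\eta$ on $S^5$ plus $\nu'$ on $S^3$ when some $x$ has $x^2\equiv0\bmod2$ and $\hw x^2\equiv2\bmod4$. Otherwise $\beta$ is $\eta$ on $S^5$.
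\end{itemize}
\end{corollary}

The next theorem says exactly what is lost by further suspension. Put $S_{\ge2}=\{(r,s)\in S:r\ge2\}$.

\begin{theorem}\label{stable}
For closed simply connected $6$-manifolds $M$ and $M'$, the following are equivalent:
\begin{enumerate}
\item $\Sigma^2M\simeq\Sigma^2M'$;
\item $\Sigma^nM\simeq\Sigma^nM'$ for some $n$;
\item $M$ and $M'$ have isomorphic $H$ and the same $b_3$, $c$, $t$, $S_{\ge2}$, $\max(k,2)$ and $\ell$.
\end{enumerate}
\end{theorem}

It remains to say which invariants occur. They are all computed from $H$, $b_3$, $w$, $B$ and an element $a\in H$, which exists for every smooth $M$, such that
\begin{equation}\label{adef}
\begin{split}
&x^3=x(a)\ \text{ on }\Hom(H,\Z/3);\\
&\lambda(x)=x(a)\ \text{ on }V\ \text{ (for some $\hw$), if }t\ne1;\\
&x(\bp(M))=x(a)\ \text{ on }U_2,\ \text{ if }t=0.
\end{split}
\end{equation}

\begin{theorem}\label{real}
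Let $H$ be a finitely generated abelian group, $b_3\geq0$ an even integer, $B$ a bilinear form on $V=\Hom(H,\Z/2)$, $w\in V$ and $a\in H$. These data come from a closed simply connected smooth $6$-manifold if and only if either
\begin{itemize}
\item $w=0$, the form $B$ is symmetric, and $B(x,x)=x(a)$ for all $x\in V$; or
\item $w\ne0$ and $B(V,w)=0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{examples}
\textup{(1)} There are smooth spin manifolds $M_0,M_1$ with $H=\Z/4$ such that $\Sigma^2M_0\simeq\Sigma^2M_1$ but $\Sigma M_0\not\simeq\Sigma M_1$.

\textup{(2)} For each $n$ there is a smooth spin manifold $M$ such that, in every wedge decomposition of $\Sigma M$, the summand $W$ with $H_7(W)\neq 0$ has $\dim H_3(W;\Z/2)\ge n$.
\end{corollary}

Thus, unlike in the earlier results, the top cell cannot be confined to a summand of bounded size.

\begin{remark}
For the quadric $Q\subset\CP^4$, Corollary \ref{no2} gives $\Sigma Q\simeq(S^3\vee S^5)\cup_{\nu'+\alpha_1+\eta}e^7$. This corrects the non-spin case of Theorem 1.3 in the April 2021 version of \cite{Hu}. A list of homotopy types of $\Sigma M$ was announced in the preprint \cite{LZ1}, which precedes \cite{LZ2}. That list has no terms $\nu'$ or $\alpha_1$, and so omits $\Sigma\CP^3$.
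\end{remark}

Several ingredients come from earlier work. Row operations on the attaching map are used in \cite{Hu,LZ2}. The use of Chang's theorem, and the separate reduction at the primes $2$ and $3$, follow \cite{LZ2}. The $3$-primary answer is that of \cite{CS}. James--Hopf invariants were brought to this problem in \cite{LZ1}, and a refinement of $p_1/4$ in the presence of torsion goes back to Zhubr \cite{Zh}. The groups $\pi_6(C_{r,s})$ were computed by Zhu and Pan \cite{ZP}; we prove directly the facts about them that we need. The main additional tool is a relation in $H^6(\Omega\Sigma M;\Z/2)$ which expresses the coefficients of $\nu'$ through $\lambda$.

Section \ref{sec:red} reduces the problem to the attaching map of the top cell, and Section \ref{sec:dec} puts this map in normal form. Theorems \ref{main}, \ref{stable} and \ref{real} are proved, with their corollaries, in Sections \ref{sec:main}, \ref{sec:stable} and \ref{sec:real} respectively. Section \ref{sec:comp} contains the computations of homotopy groups, and does not depend on the sections before it except for notation and Chang's theorem.

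\section{Reducing to the attaching map of the top cell}\label{sec:red}

\subsection{The complement of the top cell}
The first lemma is standard.

\begin{lemma}\label{smooth}
A closed simply connected topological $6$-manifold $M$ is homotopy equivalent to a smooth one.
\end{lemma}
\begin{proof}
The obstructions to a vector bundle reduction of the Spivak fibration lie in the groups $H^{i+1}(M;\pi_i(G/O))$, that is, in $H^3(M;\Z/2)$ and $H^5(M;\Z)=0$. The first vanishes, because the fibration lifts to $BTop$ and $Top/O$ is $2$-connected. So there is a degree one normal map from a smooth manifold to $M$. Its Kervaire invariant can be removed by connected sum with a framed $S^3\times S^3$, and surgery \cite{Br} finishes the proof.
\end{proof}

From now on $M$ is smooth. By a \emph{$4$-complex} we mean a finite complex of dimension at most $4$ with one $0$-cell and no $1$-cells. By Smale \cite{Sm}, $M$ has a handle decomposition with one $0$-handle, one $6$-handle and no $1$- or $5$-handles. Hence
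\[
M\simeq X\cup_fe^6,
\]
where $X$ is a $4$-complex, equivalent to the complement of a disc in $M$.

\begin{lemma}\label{wu}
For $x,y\in V$ we have $B(x,y)+B(y,x)=wxy$ and $B(x,w)=0$. The function $\lambda$ is well defined and linear. For allowed $(r,s)$, its restriction to $V_{r,s}$ does not depend on $\hw$.
\end{lemma}
\begin{proof}
Since $M$ is orientable, $Sq^1x\,Sq^1y=Sq^1(x\,Sq^1y)=0$. So $wxy=Sq^2(xy)=x^2y+xy^2$. Taking $y=x$ gives $wx^2=0$, so $\hw\,\Pon(x)$ is even. Linearity follows from $\Pon(x+y)=\Pon(x)+\Pon(y)+2xy$. Changing $\hw$ changes $\lambda$ by $B(-,v)$ for some $v\in V_{t-1}$, and $V_{t-1}\subset V_{s+1}$ when $s+1<t$.
\end{proof}

Call $S^4$, the $C_{r,s}$, and the Moore spaces $P^4(\Z/p^r)$, $P^5(\Z/p^r)$ with $p$ odd and $r$ finite \emph{elementary}. Each is the suspension of a $4$-complex. Chang's theorem \cite{Ch} states that every finite $2$-connected complex of dimension at most $5$ is homotopy equivalent to a wedge of elementary complexes.

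\begin{lemma}\label{chang}
In any decomposition $\Sigma X\simeq\bigvee Y_i$ into elementary complexes, the summands are those displayed in Theorem \ref{main}. For $Y_i=C_{r_i,s_i}$ with $r_i\ge1$, let $x_i\in V$ be dual to the bottom cell. Then $V_{r,s}$ has as a basis the $x_i$ with $(r_i,s_i)\succeq(r,s)$.
\end{lemma}
\begin{proof}
For $s_i\ge1$ let $y_i\in H_4(X;\Z/2)$ be the class of the top cell of $Y_i$. The $x_i$ with $r_i\ge r$ form a basis of $V_r$. The $y_i$ with $s_i\ge s$ form a basis of the image of $H_4(X;\Z/2^s)$, which is $V_s\cap[M]$. Moreover $\langle Sq^2x_i,y_{i'}\rangle=\delta_{ii'}$. Both claims follow from this and \eqref{homology}.
\end{proof}

\subsection{Maps from $S^6$ to a suspended $4$-complex}
Let $Z$ be a $4$-complex. We identify $\pi_3(\Sigma Z)$ with $H_2(Z)$, and use the following notions. All of them are natural for arbitrary maps $\Sigma Z\to\Sigma Z'$.
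\begin{itemize}
\item $I=I(Z)\subset H_2(Z)$ is the preimage of the image of the dual Steenrod square $Sq^2_*\colon H_4(Z;\Z/2)\to H_2(Z)/2$.
\item $A(\Sigma Z)\subset\pi_6(\Sigma Z)$ is the image of $\pi_6(\Sigma Z^{(2)})$. By Hilton's theorem it is generated by the elements $e\nu'$, $e\alpha_1$ and $[e,e']\eta$, for $e,e'\in\pi_3(\Sigma Z)$.
\item $\sigma\colon\pi_6(\Sigma Z)\to H_4(Z;\Z/2)$ sends $\gamma$ to $Sq^2_*$ of the top cell of $\Sigma Z\cup_\gamma e^7$. By the Wu formula, $\sigma(\Sigma f)=w\cap[M]$.
\item An element of $\pi_6(\Sigma Z)$ is \emph{admissible} if its adjoint has zero Hurewicz image in $H_5(\Omega\Sigma Z)$.
\end{itemize}
Admissible elements form a subgroup. It contains all suspensions, all of $A(\Sigma Z)$, and all composites $\delta\eta$ and $n\teta_t$ with $\delta\in\pi_5(\Sigma Z)$ and $n\colon C_{0,t}\to\Sigma Z$. Indeed, their adjoints factor through $Z$, $\Omega\Sigma Z^{(2)}$, $S^4$ and $\Omega C_{0,t}$, which have $H_5=0$. Note also that $\teta_t$ is a suspension, by Freudenthal's theorem.

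The following proposition is proved in Section \ref{sec:comp}. We write $\nu$ for the element of order $8$ in $\pi_3^s$ such that $\nu'$ stabilizes to $2\nu$.

\begin{proposition}\label{tools}
Let $Z$ be a $4$-complex.
\begin{enumerate}
\item[(a)] An admissible element whose stable class comes from $\pi_5^s(Z^{(2)})$ lies in $A(\Sigma Z)$.
\item[(b)] If $\gamma$ is admissible and $\sigma(\gamma)=0$, then $\gamma-\delta\eta\in A(\Sigma Z)$ for some $\delta\in\pi_5(\Sigma Z)$ with zero Hurewicz image.
\item[(c)] There is a homomorphism $\rho\colon A(\Sigma Z)\to H_2(Z)/2I$, natural for all maps $\Sigma Z\to\Sigma Z'$, with $\rho(e\nu')=e$ and $\rho(e\alpha_1)=\rho([e,e']\eta)=0$. The map $e\mapsto e\nu$ induces a monomorphism $H_2(Z)/4I\to\pi_5^s(Z)$. It sends $2\rho(\gamma)$ to the $2$-primary part of the stable class of $\gamma$.
\item[(d)] For each $x\in H^2(Z;\Z/2)$ there is a homomorphism $\chi_x$ from the admissible elements to $\Z/2$ such that
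\begin{align*}
\chi_x(\Sigma g)&=\langle x^3,[Z\cup_ge^6]\rangle &&\text{for }g\in\pi_5(Z),\\
\chi_x(\gamma)&=x(\rho(\gamma))&&\text{for }\gamma\in A(\Sigma Z),\\
\chi_x(n\teta_t)&=\tfrac12\langle\Pon(x),y\rangle&&\text{for }n\colon C_{0,t}\to\Sigma Z,\ t\ge2,
\end{align*}
where $y\in H_4(Z;\Z/2^t)$ is the image under $n$ of the top cell.
\item[(e)] If $e\in\pi_4(Y)$ for some space $Y$ and $2e=0$, then $e\circ\Sigma\nu'=0$.
\end{enumerate}
\end{proposition}

\subsection{The spin case}\label{sec:spin}
We identify $H^4(M;\Z)$ with $H$ by duality, and write $I=I(X)$. For a spin manifold, $\frac{p_1}2$ denotes the characteristic class given by a generator of $H^4(BSpin;\Z)$.

\begin{lemma}\label{framing}
If $M$ is spin, then $\Sigma f\in A(\Sigma X)$, and $2\rho(\Sigma f)$ is an odd multiple of $\frac{p_1}2(M)$ in $H/4I$.
\end{lemma}
\begin{proof}
Let $U\simeq X^{(2)}=\bigvee S^2_i$ be the union of the $0$- and $2$-handles, and let $E$ be the closure of its complement. Viewed upside down, $E$ has handles of index at most $3$. Since $BSpin$ is $3$-connected, $E$ has a stable framing. This gives a class in $\pi_6^s(E,\partial E)=\pi_6^s(M,U)$ mapping to a generator of $\pi_6^s(M,X)\cong\Z$. Taking boundaries, the stable class of $\pm f$ is the image of the framed bordism class
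\[
[\partial U\to U]\in\pi_5^s\big(\textstyle\bigvee S_i^2\big)=\bigoplus_i\pi_3^s .
\]
Hence $\Sigma f\in A(\Sigma X)$ by Proposition \ref{tools}(a).

The $i$-th component of this class is represented by the preimage of a point of $S^2_i$. This is the belt sphere of the $i$-th $2$-handle, framed from $E$. Its framing differs from the one that extends over the cocore by some $q_i\in\pi_3(SO)\cong\Z$, so the component is $J(q_i)$. The $q_i$ form the obstruction cocycle for extending the framing of $E$ over the $4$-handles of the dual decomposition. Therefore $\sum q_i[S^2_i]=\pm\frac{p_1}2(M)$ in $H$. As $J\colon\pi_3(SO)\to\pi_3^s$ is onto, Proposition \ref{tools}(c) gives the result.
\end{proof}

We now complete the definition of $\bp(M)$. Take a minimal generating set of the $2$-primary torsion of $H_3(M)$. Torsion classes have zero intersection numbers. So, by the Hurewicz theorem and the Whitney trick, the generators are represented by disjoint embedded $3$-spheres. Their normal bundles are trivial because $\pi_2(SO(3))=0$. Let $N$ be the result of surgery on them, and let $W$ be the trace. Thus $W$ is obtained up to homotopy from $M$ by attaching $4$-cells, and from $N$ by attaching $3$-cells.

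It follows that $N$ is simply connected and spin, and that $H_2(N)\to H_2(W)=H$ is onto. Also $H_3(N)$ injects into $H_3(W)$, which has no $2$-torsion. So $N$ has no $2$-torsion. By Lemma \ref{framing}, $p_1(N)$ is divisible by $4$ in $H_2(N)$, and the quotient is unique. Its image in $H$ is $\bp(M)$.

\begin{lemma}\label{pbar}
If $M$ is spin, then $\rho(\Sigma f)=\bp(M)$ in $H/2I$. In particular, $x(\bp(M))$ is independent of all choices for $x\in U_2$.
\end{lemma}
\begin{proof}
Write $N\simeq X_N\cup_{f_N}e^6$. Since $H_2(N)$ has no $2$-torsion, we may divide the relation of Lemma \ref{framing} by $2$. Thus $\rho(\Sigma f_N)$ is an odd multiple of $p_1(N)/4$ modulo $2I(X_N)$.

Remove from $W$ a tube joining a disc in $M$ to a disc in $N$, away from the handles, and call the result $W_0$. Then $W_0$ is equivalent to $X$ with $4$-cells attached, and $f$ and $\pm f_N$ are homotopic in $W_0$. By minimality, the attaching spheres of these $4$-cells are linearly independent in $H_3(X;\Z/2)$. Hence $H_4(X;\Z/2)\cong H_4(W_0;\Z/2)$ and $I(W_0)=I$. By naturality, $\rho(\Sigma f)$ is an odd multiple of $\bp(M)$ in $H/2I$.

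By Proposition \ref{tools}(d), $x(\rho(\Sigma f))=x^3$ for $x\in V$, and this vanishes when $x^2=0$. So $\rho(\Sigma f)\in I/2I$, a group of exponent at most $2$. As $H/2I$ is a $2$-group, the odd factor can be dropped. Finally, every $x\in U_2$ takes even values on $I$, and so vanishes on $2I$.
\end{proof}

\section{Decomposition of the attaching map after one suspension}\label{sec:dec}

A \emph{splitting} is a family of maps $\varphi_i\colon\Sigma X\to Y_i$ to elementary complexes that induces an isomorphism $\widetilde H_*(\Sigma X)\cong\bigoplus\widetilde H_*(Y_i)$. Splittings exist by Chang's theorem. Its \emph{components} are $\gamma_i=\varphi_i\circ\Sigma f$. They are admissible.

Let $\varphi=\sum\varphi_i\colon\Sigma X\to\bigvee Y_i$, where the sum is formed with the suspension coordinate of $\Sigma X$. This is a homotopy equivalence. Since $\Sigma f$ is a suspension, $\varphi\circ\Sigma f=\sum\gamma_i$, with no Whitehead product terms. Therefore
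\begin{equation}\label{cone}
\Sigma M\simeq\big(\textstyle\bigvee Y_i\big)\cup_{\sum\gamma_i}e^7.
\end{equation}
Given $n\colon Y_i\to Y_{i'}$ with $i\ne i'$, we may replace $\varphi_{i'}$ by $\varphi_{i'}+n\varphi_i$. This gives a new splitting, in which $\gamma_{i'}$ becomes $\gamma_{i'}+n\gamma_i$ and the other components are unchanged. We call this the \emph{move} by $n$. It is also permitted for $i=i'$ if $n$ is zero in homology. We may also change the sign of any $\varphi_i$.

\begin{lemma}\label{maps}
There are maps
\begin{enumerate}
\item[(i)] $C_{r,s}\to C_{r',s'}$ with $\iota\mapsto\iota$, if $(r,s)\succeq(r',s')$ and $r'\geq1$;
\item[(ii)] $C_{r,s}\to C_{\kappa,0}$ with $\iota\mapsto2\iota$, if $r\geq 1$ and $1\le\kappa\le r+1$;
\item[(iii)] $C_{0,t}\to C_{0,s}$ of degree $1$ on the top cell, if $1\le t\le s$;
\item[(iv)] $C_{0,t}\to C_{r,s}$ of degree $2$ on the top cell, if $2\le t\le s+1$.
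\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $P_r\to P_{r'}$ with $\iota\mapsto\iota$, and send $j$ to $2^{s'-s}j$, or to $0$ if $s'=\infty$. This respects the attaching maps of the $5$-cells. For (ii), take $P_r\to P_\kappa$ with $\iota\mapsto2\iota$ and send $j$ to $0$. This kills the attaching map. Part (iii) is clear. For (iv), twice the attaching map of $C_{r,s}$ is $2^t(2^{s+1-t}j)$, or $0$ if $s=\infty$.
\end{proof}

\subsection{Structure of the components}
Let $q\colon C_{0,t}\to S^5$ be the pinch map. Call a splitting \emph{reduced} if either $M$ is spin and $\gamma_i\in A(Y_i)$ for all $i$, or $M$ is not spin, $Y_0=C_{0,t}$, $\gamma_0=\teta_t$ and $\gamma_i\in A(Y_i)$ for all $i\ne0$.

\begin{lemma}\label{reduced}
Reduced splittings exist. If $M$ is spin, every splitting is reduced.
\end{lemma}
\begin{proof}
The spin case is Lemma \ref{framing}, so let $w\neq0$. Since $B(V,w)=0$, the class $\sigma(\Sigma f)=w\cap[M]$ is killed by $Sq^2_*$. Hence $\sigma(\gamma_i)\ne0$ only for summands of the form $C_{0,s}$. The least $s$ that occurs is $t$; call a corresponding summand $Y_0$. Moves by Lemma \ref{maps}(iii) make $\sigma(\gamma_i)=0$ for $i\ne0$.

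If $t=\infty$, then $\gamma_0=\eta$. Otherwise $\gamma_0$ is $\teta_t$ or $\teta_t+j\eta^2$, and the move by $j\eta q$ exchanges these. For $i\ne0$, Proposition \ref{tools}(b) gives $\delta_i$ with $\gamma_i-\delta_i\eta\in A(Y_i)$. Now apply the moves by $(-\delta_i)q$.
\end{proof}

Since $S^3$ is an $H$-space, $[\iota,\iota]=0$ and $(m\iota)\beta=m(\iota\beta)$ for $\beta\in\pi_6(S^3)$. So in a reduced splitting the components lying in $A(Y_i)$ have the form
\[
\gamma_i=a_i\,\iota\nu'+a_i'\,\iota\alpha_1 .
\]
Here we take $a_i=0$ unless $Y_i=C_{r,s}$ with $r\ge1$, and $a_i'=0$ unless $H_3(Y_i)\otimes\Z/3\ne0$. We call $(r,s)$ the \emph{type} of $C_{r,s}$. Note that $\iota\eta^3=0$ in $C_{1,0}$, and also in $C_{r,s}$ for $s\ge1$, where $\iota\eta$ is $-2^sj$ or $0$.

Let $e_i\in H$ correspond to the bottom cell of $Y_i$ under $\varphi$, and put $u=\sum a_ie_i$. Applying $\varphi^{-1}$ gives
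\begin{equation}\label{mf}
\Sigma f=m\teta_t+\gamma,\qquad \gamma\in A(\Sigma X),\qquad\rho(\gamma)=u,
\end{equation}
where $m=\varphi^{-1}|Y_0$, and the first term is omitted if $t=0$.

\begin{lemma}\label{coeff}
For a reduced splitting the following hold.
\begin{enumerate}
\item If $t\ne1$, then $\lambda(x)=x(u)$ for all $x\in V$, for a suitable $\hw$.
\item $S$ is the set of maximal elements among the allowed types of summands with $a_i$ odd.
\item If $t=0$, then $u=\bp(M)$ in $H/2I$, and $a_i$ is even when $Y_i=C_{r,0}$.
\item For $x\in H^2(M;\Z/3)$ we have $x^3=\pm\sum a_i'\,x(e_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t\ge2$, the image of the top cell under $m$ is $\hw\cap[M]$ for some $\hw\in H^2(M;\Z/2^t)$. Applying $\sigma$ to \eqref{mf} shows that $\hw$ lifts $w$. Applying $\chi_x$ to \eqref{mf} gives $x^3=\frac12\hw\,\Pon(x)+x(u)$. For $t=0$ it gives $x^3=x(u)$. This proves (1).

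Part (2) follows from (1) and Lemma \ref{chang}, since any type above an allowed pair is allowed. The first claim of (3) is Lemma \ref{pbar}. For the second, $x_i^2=0$, so $a_i\equiv x_i^3=0\bmod 2$. Part (4) holds because $\mathcal P^1x=x^3$ and $\mathcal P^1$ detects $\alpha_1$.
\end{proof}

\subsection{Structure at the prime $2$}

\begin{lemma}\label{two}
There is a reduced splitting in which the sum of the terms $a_i\iota\nu'$ is
\[
\sum_{(r,s)\in S}\iota_{r,s}\nu'+\varepsilon\,\iota_{k,0}\eta^3 .
\]
\end{lemma}
\begin{proof}
All the moves below preserve reduced splittings.

Suppose first that $M$ is not spin. The move by $\iota\eta^2q\colon Y_0\to Y_i$ changes $a_i$ by $2$. We claim that if the type $(r,s)$ of $Y_i$ is not allowed, then some move from $Y_0$ changes the parity of $a_i$.

If $t=1$, extend $\eta$ to $\overline\eta\colon C_{0,1}\to S^3$. Then $\overline\eta\,\teta_1$ lies, up to sign, in the Toda bracket $\{\eta,2,\eta\}=\{\pm\nu'\}$ \cite[Chapter V]{To}. So the move by $\iota\overline\eta$ works.

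If $2\le t\le s+1$, take $n\colon C_{0,t}\to C_{r,s}$ from Lemma \ref{maps}(iv). Then $\sigma(n\teta_t)=0$. By Proposition \ref{tools}(b), we may subtract a map $\delta q$ from $n$ so that $n\teta_t\in A(C_{r,s})$, without changing the degree on the top cell. Let $x$ be the bottom class of the desuspension of $C_{r,s}$, and let $y$ be its top cell. Then
\[
\chi_x(n\teta_t)=\tfrac12\langle\Pon(x),2y\rangle=\langle x^2,y\rangle=1.
\]
So the coefficient of $\iota\nu'$ in $n\teta_t$ is odd, and the claim follows.

Thus, spin or not, we may assume that $a_i$ is odd only for allowed types. For each element of $S$ choose one summand of that type with $a_i$ odd, using Lemma \ref{coeff}(2). Moves from these summands by Lemma \ref{maps}(i) make all other $a_i$ even. If $M$ is not spin, moves by $\iota\eta^2q$ finish the proof.

Let $M$ be spin. By Lemma \ref{coeff}(3), the chosen summands have $s\ge1$, so they carry exactly $\iota\nu'$. The other nonzero terms are $\iota\eta^3$ on summands $C_{\kappa,0}$ with $\kappa\ge2$. Moves by Lemma \ref{maps}(i) leave at most one of them, say on $C_{k',0}$. If $k'\le r+1$ for some $(r,s)\in S$, the move by Lemma \ref{maps}(ii) removes it as well. Put $k'=1$ if no such term remains.

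It remains to compute $k$. Let $x\in U_\kappa$, and let $Y_i$ have type $(r,s)$. The lifting condition lets $x(e_i)\in\Z/4$ be arbitrary if $r\ge\kappa$. Otherwise it forces $x(e_i)$ to be even if $r=\kappa-1$, and zero if $r<\kappa-1$. The condition $x^2\equiv0$ says that $x(e_i)$ is even whenever $s\ge1$. There are no other constraints. By Lemma \ref{coeff}(3), $k$ is therefore the maximum of $k'$ and the numbers $r+1$ for $(r,s)\in S$. So a term $\iota\eta^3$ remains exactly when $\varepsilon=1$, and then $k'=k$.
\end{proof}

\subsection{Structure at the prime $3$}

\begin{lemma}\label{three}
The splitting in Lemma \ref{two} can be chosen so that the sum of the terms $a_i'\iota\alpha_1$ is the term $\iota\alpha_1$ of Theorem \ref{main}.
\end{lemma}
\begin{proof}
Assign height $r$ to $P^4(\Z/3^r)$ and height $\infty$ to $C_{\infty,s}$. By Lemma \ref{coeff}(4), $\ell$ is the largest height of a summand with $a_i'\ne0$ in $\Z/3$, and $\ell=0$ if there is none.

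From any of these summands to any other of no greater height there are maps with $\iota\mapsto4\iota$ and with $\iota\mapsto8\iota$. For a source of height $\infty$, factor through $S^3$ by Lemma \ref{maps}(ii). Moves by these maps leave the terms $a_i\iota\nu'$ unchanged. They let us make $a_i'$ nonzero on a prescribed summand $Y_*$ of height $\ell$, and then zero on all others.

If $a_*'=-1$, change the sign of $\varphi_*$. This alters the $2$-primary part only if that part is $\nu'$ on $Y_*=S^3$. In that case $M$ is not spin, and the move by $\eta^2q$ restores it.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{no2}}\label{sec:main}

Let $M'\simeq X'\cup_{f'}e^6$ be a second manifold. Its data carry primes.

\begin{lemma}\label{invariance}
Let $\psi\colon\Sigma X\to\Sigma X'$ be a homotopy equivalence. Suppose that $\delta=\psi\circ\Sigma f\mp\Sigma f'$ is stably trivial for some choice of sign. Then $M$ and $M'$ have isomorphic $H$ and the same $b_3$, $c$, $t$, $\ell$, $S_{\ge2}$ and $\max(k,2)$. If $\delta=0$, they also have the same $S$ and $k$.
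\end{lemma}
\begin{proof}
The map $\psi$ extends to a stable equivalence of $M$ with $M'$. The data $H$, $b_3$, $c$, $t$, $\ell$, $V_{r,s}$ and $U_\kappa$ can be described using only homology and cohomology with coefficients, $Sq^2$ and $\mathcal P^1$. So they are preserved. If $t=1$ there is nothing more to prove, so assume $t\neq1$.

The element $\delta$ is admissible, so $\delta\in A(\Sigma X')$ by Proposition \ref{tools}(a). By part (c), $2\rho(\delta)=0$ in $H'/4I'$. Hence $\rho(\delta)$ is represented by some $h\in H'$ with $2h=0$, and we take $h=0$ if $\delta=0$. From \eqref{mf},
\[
\pm\Sigma f'=(\psi m)\teta_t+\psi\gamma-\delta .
\]
Let $x\in V'$. Apply $\chi_x$, taking for $\hw'$ the lift of $w'$ determined by $\psi m$ as in Lemma \ref{coeff}. We get
\[
\lambda'(x)=x(\psi_*u)+x(h)=\lambda(\psi^*x)+x(h).
\]
Classes in $V_2'$ vanish on $h$. So $S'_{\ge2}=S_{\ge2}$, and $S'=S$ if $h=0$.

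If $t=0$, applying $\rho$ gives $\pm\bp(M')=\psi_*\bp(M)-h$ in $H'/2I'$. Classes in $U_3'$ vanish on $h$. So $\max(k',2)=\max(k,2)$, and $k'=k$ if $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The normal form follows from \eqref{cone} and Lemmas \ref{chang}, \ref{two} and \ref{three}. It depends only on the listed invariants, so equal invariants give equivalent suspensions.

Conversely, a cellular equivalence $\Sigma M\to\Sigma M'$ restricts to a map $\psi\colon\Sigma X\to\Sigma X'$ of $5$-skeleta. This is a homology isomorphism, hence an equivalence, and $\psi\circ\Sigma f=\pm\Sigma f'$. Apply Lemma \ref{invariance}. In particular, $k$ is well defined for topological manifolds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{no2}]
Here $V_r=V_\infty$ for all $r$. So $c(\infty,\infty)=c$, $c(\infty,0)=c(0,\infty)=d-c$, and the other multiplicities vanish. For finite $s$ we have $V_{r,s}=\{x:x^2=0\}$, and cubes vanish mod $2$ on this space.

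If $M$ is spin, then $S=\{(\infty,\infty)\}$ when some cube is odd, and in that case $\varepsilon=0$. Otherwise $S=\emptyset$ and every $p_1x/4$ is even. Then $k=\infty$ under the stated condition on $p_1$, and $k=1$ if it fails.

If $M$ is not spin, then $t=\infty$ and the allowed pairs are those with $s$ finite. On $V_{r,s}$ we have $\lambda(x)=\frac12\hw x^2$. So $S$ is $\{(\infty,0)\}$ or $\emptyset$, as stated.
\end{proof}

\section{The case of two or more suspensions}\label{sec:stable}

\begin{proof}[Proof of Theorem \ref{stable}]
Clearly (1) implies (2). Assume (2). As above, we get a stable equivalence from $X$ to $X'$ carrying $f$ to $\pm f'$. Since $\Sigma X$ has dimension at most $5$ and $\Sigma X'$ is $2$-connected, Freudenthal's theorem shows that it is represented by a map $\psi\colon\Sigma X\to\Sigma X'$. This map is a homology isomorphism, and Lemma \ref{invariance} gives (3).

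Assume (3), and suspend the normal form of Theorem \ref{main}. The classes $\Sigma\iota_{1,s}$ and $2\Sigma\iota_{2,0}$ have order $2$. By Proposition \ref{tools}(e),
\[
\Sigma(\iota_{1,s}\nu')=0,\qquad \Sigma(\iota_{2,0}\eta^3)=(2\Sigma\iota_{2,0})\circ\Sigma\nu'=0 .
\]
So we may delete the terms with $r=1$, and the term $\iota_{k,0}\eta^3$ when $k=2$. For $k\ge3$, the value of $\varepsilon$ depends only on $k$ and $S_{\ge2}$. Thus the data in (3) determine $\Sigma^2M$, which proves (1).
\end{proof}

\section{Proof of Theorem \ref{real} and Corollary \ref{examples}}\label{sec:real}

We use the following realization theorem.

\begin{theorem}[Wall \cite{Wa}, Jupp \cite{Ju}]\label{WJ}
Let $F$ be a free abelian group of finite rank, $\mu$ a symmetric trilinear form on $F^*=\Hom(F,\Z)$, $w\in F^*/2$ and $p\in F$. Suppose that $\mu(y,y,y)\equiv y(p)\bmod48$ for every lift $y\in F^*$ of $w$. Then there is a closed simply connected smooth $6$-manifold $N$ with $H_2(N)=F$, $H_3(N)=0$, cup product form $\mu$, $w_2(N)=w$, and $p_1(N)$ dual to $p$.
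\end{theorem}

\begin{proof}[Proof of Theorem \ref{real}]
For any $M$, an element $a$ as in \eqref{adef} exists by Lemma \ref{coeff} and the Chinese remainder theorem. The conditions are necessary by Lemma \ref{wu}.

For sufficiency, by taking connected sums we may assume that $b_3=0$, and that either $H$ has no odd torsion or $H$ is cyclic of odd order. Write $H=F/\langle n_ie_i\rangle$, where $F$ has basis $e_1,e_2,\dots$ and each $n_i$ is $0$, a power $2^r>1$, or the odd order of $H$. Let $x_i$ be the dual basis, and lift $a$ to $\tilde a=\sum a_ie_i$. Put $B_{ij}=B(x_i,x_j)$ and $\mu_{ijl}=\mu(x_i,x_j,x_l)$. When $H$ has odd order, put $B_{11}=a_1 \bmod 2$.

Suppose $w=0$. Let $\mu_{iii}=a_i$. For $i\ne j$ let $\mu_{iij}=\mu_{ijj}$ be an integer lifting $B_{ij}$, and let the other entries vanish. Then $\mu(x,x,x)\equiv x(\tilde a)\bmod6$, so Theorem \ref{WJ} applies with $p=4\tilde a$.

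Suppose $w\ne0$. Among the $e_i$ on which $w$ is nonzero, let $e_1$ have least order in $H$, and add $e_1$ to each of the others. We may thus assume $w=x_1\bmod2$, and $e_1$ generates a summand $\Z/2^t$. Then $B_{i1}=0$ for all $i$. We can therefore choose $\mu$ with
\begin{gather*}
\mu_{iij}\equiv B_{ij}\bmod 2\quad(\text{all }i,j),\qquad \mu_{1ij}\equiv B_{ij}+B_{ji}\bmod2\quad(1<i<j),\\
\mu_{iii}+\tfrac12\mu_{1ii}\equiv a_i\bmod2,\qquad \mu_{iii}\equiv a_i\bmod3 .
\end{gather*}
Write $\mu$ as a product. Checking on the basis shows that $x^2y+xy^2\equiv x_1xy\bmod2$. Hence
\[
L(x)=4x^3+6x_1x^2+3x_1^2x
\]
is linear modulo $24$. Also $L(x_1)=13\mu_{111}\equiv\mu_{111}\bmod 24$, since $\mu_{111}$ is even. Define $p$ by $x_1(p)=\mu_{111}$ and $x_i(p)=L(x_i)$ for $i>1$. Then
\[
(x_1+2x)^3=x_1^3+2L(x)\equiv(x_1+2x)(p)\bmod48,
\]
so Theorem \ref{WJ} applies again.

In both cases let $N$ be the resulting manifold. The nonzero classes $n_ie_i$ are represented by disjoint embedded $2$-spheres. These have trivial normal bundles, because $w_2(N)$ vanishes on them. Surgery on them gives a simply connected $M$ with $H_2(M)=H$, and with $H_3(M)\cong T$ generated by the belt spheres. The trace has second homology $H$, and $[M]=[N]$ in it. So $w_2$, triple products, and the numbers $\hw\,\Pon(x)$ with $\hw=x_1 \bmod 2^t$ can be computed in $N$. They have the required values by the choice of $\mu$.

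Finally let $w=0$. If $H$ has no odd torsion, reversing the surgeries exhibits $N$ as the manifold in the definition of $\bp(M)$, so $\bp(M)=a$. If $H$ has odd order, then $U_2=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(1) Apply Theorem \ref{real} with $H=\Z/4$, $b_3=0$, $w=0$, $B=0$, and $a=0$ or $a=2$. The two manifolds have $k=1$ and $k=2$, and their other invariants agree. Theorems \ref{main} and \ref{stable} give the claim. Explicitly, the suspensions are
\[
P^4(\Z/4)\vee P^5(\Z/4)\vee S^7\quad\text{and}\quad \big(P^4(\Z/4)\cup_{\iota\eta^3}e^7\big)\vee P^5(\Z/4).
\]

(2) Take $H=\bigoplus_{i=1}^{2n}\Z/2^i$ and $w=0$. Let $B$ be the orthogonal sum of the forms $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ on the pairs of dual basis vectors $x_{2i-1},x_{2i}$. Choose $a$ with $x(a)=B(x,x)$. Then $\lambda|V_{r,s}\neq0$ exactly when $r\le2i-1$ and $2i\le s$ for some $i$. So
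\[
S=\{(1,2),(3,4),\dots,(2n-1,2n)\}.
\]
Suppose $\Sigma M\simeq W\vee W'$ with $H_7(W)\ne0$. For homological reasons we may take $W=W_1\cup e^7$, with $W_1$ and $W'$ of dimension at most $5$. Decomposing $W_1$ and $W'$ by Chang's theorem gives a splitting whose components vanish on the summands of $W'$. This splitting is reduced by Lemma \ref{reduced}. By Lemma \ref{coeff}(2), $W_1$ has a summand of each type in $S$.
\end{proof}

\section{Some computations on homotopy groups of suspended $4$-complexes}\label{sec:comp}

In this section we prove Proposition \ref{tools}. Let $Z$ be a $4$-complex and $L=Z^{(2)}$. We replace $\Omega\Sigma Z$ by the James construction $JZ$, whose cellular chain complex is the tensor algebra on the reduced cellular chains of $Z$. General references are \cite{Wh} for $JZ$ and Samelson products, and \cite[Chapter V]{To} for $\nu'$ and $\nu_4$.

\begin{proof}[Proof of \textup{(a)}]
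Let $\gamma$ be as in the statement. We must show that its image $\overline\gamma\in\pi_6(\Sigma Z,\Sigma L)$ vanishes. Put
\[
G=\pi_4(\Sigma Z,\Sigma L)=H_3(Z,L),\qquad F=\pi_3(\Sigma L)=H_2(L),
\]
with boundary map $\partial\colon G\to F$. By the theorem of Blakers and Massey on the first nonvanishing group of a triad \cite{BM}, the sequence
\[
G\otimes F\xrightarrow{\ [\ ,\ ]\ }\pi_6(\Sigma Z,\Sigma L)\longrightarrow\pi_6(\Sigma(Z/L))
\]
is exact, where the first map is the relative Whitehead product. The last group is stable, so $\overline\gamma$ is the image of some $\xi\in G\otimes F$.

For every $c\in G$ we have $[c,\partial c]=0$. Indeed, this element comes from $\pi_6(D^4,S^3)\cong\pi_5(S^3)$, where it is $\pm[\iota,\iota]=0$. So it suffices to show that $\xi$ lies in the subgroup $D$ generated by the elements $c\otimes\partial c$.

The cellular chains give
\[
H_5(JZ,JL)=\big(G\otimes F\oplus F\otimes G\big)\big/\langle\partial c\otimes c'-c\otimes\partial c'\rangle .
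\]
The adjoint of $[c,l]$ has Hurewicz image $c\otimes l-l\otimes c$, up to a universal sign. This follows from Samelson's theorem in the universal case $(Z,L)=(D^3\vee S^2,S^2\vee S^2)$, where the boundary map on $H_5(JZ,JL)$ is injective.

Let $\tau$ interchange tensor factors. Since $\gamma$ is admissible, there is $\theta\in G\otimes G$ with $\xi=(1\otimes\partial)\theta$ and $\tau\xi=(\partial\otimes1)\theta$. Hence $(1\otimes\partial)(\theta-\tau\theta)=0$. Write $G=K\oplus R$, where $K=\ker\partial$ and $R$ is free. As $1\otimes\partial$ is injective on $R\otimes R$, the $R\otimes R$ component of $\theta$ is symmetric. So it is an integral combination of tensors $c\otimes c$, and it maps into $D$. The component in $K\otimes R$ also maps into $D$, because
\[
z\otimes\partial c=(z+c)\otimes\partial(z+c)-c\otimes\partial c\qquad(z\in K).
\]
The component in $G\otimes K$ maps to zero. Thus $\xi\in D$.
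\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Since $\sigma(\gamma)=0$, the stable class of $\gamma$ comes from $\pi_5^s(Z^{(3)})$. A preimage maps in $\pi_5^s(Z^{(3)}/L)$ to $z\eta^2$, where $z$ is a cellular $3$-chain mod $2$. By exactness, $z$ is a cycle mod $2$. So $z\eta$ lifts to $\pi_4^s(Z^{(3)})$. By Freudenthal's theorem the lift is represented by some $\delta\in\pi_5(\Sigma Z^{(3)})$, which has zero Hurewicz image for dimensional reasons. Now $\gamma-\delta\eta$ satisfies the hypothesis of (a).
\end{proof}

We next construct $\chi_x$. The class $x\in H^2(Z;\Z/2)$ extends uniquely to $JZ$. Let $v\in H^4(JZ;\Z/2)$ be the image of $x\otimes x\in H^4(Z\wedge Z;\Z/2)=H^4(JZ,Z;\Z/2)$.

\begin{lemma}\label{relation}
The class $x^3+Sq^2v$ vanishes on $H_6(JZ;\Z)$. Moreover $\Pon(x)=\widetilde\Pon+2v$ in $H^4(JZ;\Z/4)$, where $\widetilde\Pon$ is the cohomology suspension of the class in $H^5(\Sigma Z;\Z/4)$ given by $\Pon(x|_Z)$.
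\end{lemma}
\begin{proof}
By the James splitting, the multiplication $Z^3\to JZ$ is onto on $H_6(-;\Z)$ and injective on $H^4(-;\Z/4)$. It pulls $x$ back to $x_1+x_2+x_3$, and $v$ back to $\sum_{i<j}x_ix_j$. Since $x_i^3=0$, the class $x^3+Sq^2v$ pulls back to
\[
\sum_{i<j}Sq^1x_i\,Sq^1x_j=Sq^1\Big(\sum_{i<j}x_i\,Sq^1x_j\Big),
\]
which vanishes on integral homology. The class $\widetilde\Pon$ is primitive, so it pulls back to $\sum\Pon(x_i)$. The second claim now follows from $\Pon(\sum x_i)=\sum\Pon(x_i)+2\sum_{i<j}x_ix_j$.
\end{proof}

Let $\gamma\in\pi_5(JZ)$ be admissible. The classes $x$ and $v$ extend uniquely over $JZ\cup_\gamma e^6$. By admissibility, there is a class $z\in H_6(JZ\cup_\gamma e^6;\Z)$ that maps to the new cell in relative homology. Define
\[
\chi_x(\gamma)=\langle x^3+Sq^2v,\,z\rangle .
\]
By Lemma \ref{relation} this does not depend on $z$. It is additive, as one sees by mapping $JZ\cup_{\gamma+\gamma'}e^6$ to $JZ\cup_\gamma e^6\cup_{\gamma'}e^6$.

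\begin{lemma}\label{chi}
The first and third formulas of Proposition \ref{tools}(d) hold. Moreover $\chi_x(e\nu')=x(e)$ and $\chi_x(e\alpha_1)=\chi_x([e,e']\eta)=0$.
\end{lemma}
\begin{proof}
The first formula holds because $v$ restricts to zero on $Z$.

For the third, write $C_{0,t}=\Sigma K$ and $\teta_t=\Sigma\beta$, and let $g\colon K\to JZ$ be adjoint to $n$. We compute in $K\cup_\beta e^6$. There $g^*x=0$, and $Sq^2\colon H^4\to H^6$ is an isomorphism. So $\chi_x(n\teta_t)=\langle g^*v,[K]\rangle$. As $t\ge2$, the top cell $[K]$ is a cycle mod $4$. Since $g^*\Pon(x)=0$, Lemma \ref{relation} gives
\[
2\langle g^*v,[K]\rangle=-\langle g^*\widetilde\Pon,[K]\rangle=-\langle\Pon(x),y\rangle\quad\text{in }\Z/4,
\]
which is the third formula. The case $t=\infty$, $n=[e,e']$ has $y=0$, so $\chi_x([e,e']\eta)=0$. Also $\chi_x(e\alpha_1)=0$, because $e\alpha_1$ has odd order.

For $e\nu'$, naturality under $e\colon S^2\to Z$ reduces us to $Z=S^2$ and $x\ne0$. Then $x^2=0$ in $JS^2$. The class $v$ is the pullback of the bottom class under the James--Hopf map $JS^2\to JS^4$. The Hopf invariant of $\nu'$ is $\eta$, so $\langle Sq^2v,z\rangle=1$.
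\end{proof}

\begin{lemma}\label{order}
Let $r\ge1$. The element $\iota\nu'\in\pi_6(C_{r,s})$ has order $4$ if $s=0$ and $r\ge2$, and order $2$ otherwise.
\end{lemma}
\begin{proof}
It is nonzero by Lemma \ref{chi}. Its double $\iota\eta^3$ vanishes if $r=1$, since then $2\iota=0$. It also vanishes if $s\ge1$, since then $\iota\eta$ is divisible by $2$. For $r\ge2$ there is a map $P_r\to P_2$ preserving $\iota$. So it remains to show that $\iota\eta^3\ne0$ in $P_2$.

By Gray \cite{Gr}, the fibre $\Phi$ of the pinch map $P_2\to S^4$ has the form $S^3\cup e^6\cup e^9\cup\cdots$, with $e^6$ attached by $4[\iota,\iota]=0$. Hence $\pi_6(\Phi)=\pi_6(S^3)\oplus\Z$. Consider the connecting map
\[
\Delta\colon\pi_7(S^4)=\Z\{\nu_4\}\oplus\Sigma\pi_6(S^3)\longrightarrow\pi_6(\Phi).
\]
We have $\Delta(\Sigma\beta)=4\beta$ for $\beta\in\pi_6(S^3)$. Since $\pi_6(P_2)$ is finite, $\Delta(\nu_4)$ has infinite order. So the torsion subgroup of the image of $\Delta$ is $4\pi_6(S^3)$, which does not contain $\eta^3$.
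\end{proof}

\begin{proof}[Proof of \textup{(c)} and \textup{(d)}]
Write $\Sigma Z\simeq\bigvee Y_i$ by Chang's theorem. Then $H_2(Z)/2I$ is the direct sum of the corresponding groups for the $Y_i$. These are $\Z/4$ for $C_{r,0}$ with $r\ge2$, and $\Z/2$ for the other $C_{r,s}$ with $r\ge1$. They vanish for all other summands. By Lemma \ref{order}, each is isomorphic to the $2$-primary part of $A(Y_i)$, with $\iota$ corresponding to $\iota\nu'$.

Define $\rho$ by projecting to the $Y_i$ and taking $2$-primary parts. It has the stated values on the generators of $A(\Sigma Z)$. Hence it is independent of the decomposition, and natural. Together with Lemma \ref{chi}, this also proves (d).

In the $2$-local Atiyah--Hirzebruch spectral sequence for $\pi_*^s(Z)$ we have $E^2_{2,3}=H_2(Z)\otimes\Z/8\{\nu\}$. As $\dim Z\le4$, the only differential that can hit this group is $d^2$ from $E^2_{4,2}=H_4(Z;\Z/2)\{\eta^2\}$. It is $Sq^2_*$ followed by multiplication by $\eta$, and $\eta^3=4\nu$. So $E^\infty_{2,3}=H_2(Z)/4I$. This is the lowest filtration of $\pi_5^s(Z)$, which gives the monomorphism. The last claim holds because $\nu'$ stabilizes to $2\nu$ and Whitehead products stabilize to zero.
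\end{proof}

\begin{proof}[Proof of \textup{(e)}]
The map $e$ extends over $P^5(\Z/2)$, so we may localize at $2$. In $\pi_7(S^4)$ we have
\[
(2\iota_4)\circ\nu_4=2\nu_4\pm[\iota_4,\iota_4],\qquad[\iota_4,\iota_4]=\pm(2\nu_4-\Sigma\nu').
\]
Since $2e=0$, we have $2[e,e]=0$, and the first relation gives $2(e\nu_4)=[e,e]$. The second then gives $e\circ\Sigma\nu'=2(e\nu_4)\mp[e,e]=0$.
\end{proof}

\end{document}
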